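\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\title{Induced rainbow subdivisions of cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every $t\ge 2$ there is a constant $C$ such that every properly edge-coloured graph with $n$ vertices and at least $Cn\log n\log\log n$ edges has a rainbow \emph{induced} subgraph which is $K_t$, $K_{t,t}$ or a proper subdivision of $K_t$. This strengthens the known results on rainbow clique subdivisions, all of which allow chords, and gives a rainbow version of a theorem of K\"uhn and Osthus. The number of edges matches the best bound known to force a single rainbow cycle, and it is optimal up to the factor $\log\log n$.
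\end{abstract}

\section{Introduction}

An edge-colouring is \emph{proper} if edges with a common end have different colours, and a subgraph is \emph{rainbow} if all its edges have different colours. Keevash, Mubayi, Sudakov and Verstra\"ete~\cite{KMSV} asked how many edges force a rainbow cycle in a properly edge-coloured graph on $n$ vertices. They noted that the hypercube, coloured by the directions of its edges, has $\frac12 n\log_2 n$ edges and no rainbow cycle. After a series of improvements~\cite{DLS,Janzer,Tomon,JS,KLLT}, Alon, Buci\'c, Sauermann, Zakharov and Zamir~\cite{ABSZZ} showed that $O(n\log n\log\log n)$ edges suffice. Lin~\cite{Lin} recently found a short proof of this bound and extended it to weighted graphs whose edges carry lists of colours.

Jiang, Methuku and Yepremyan~\cite{JMY} took up the same problem for subdivisions of cliques. They proved that for fixed $t$, having $ne^{c\sqrt{\log n}}$ edges forces a rainbow subdivision of $K_t$ whose paths have length at most $1300\log^2 n$. The number of edges was reduced to $n(\log n)^{O(1)}$ by Jiang, Letzter, Methuku and Yepremyan~\cite{JLMY}, to $n(\log n)^{6+o(1)}$ by Tomon~\cite{Tomon}, and to $n(\log n)^{2+o(1)}$ by Wang~\cite{Wang}. The strongest result in the literature is the following.

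\begin{theorem}[Kuang, Wang~\cite{KW}]\label{thm:KW}
There is a constant $C$ such that, for large $n$, every properly edge-coloured $n$-vertex graph with average degree at least $Ct^2\log n(\log\log n)^6$ contains a rainbow subdivision of $K_t$ whose paths have length $O(\log n\log\log n)$.
\end{theorem}

These results give no control over the chords of the subdivision. For cycles, chords cause no difficulty: a chord splits a rainbow cycle into two shorter cycles, and one of them is rainbow. For subdivisions, a shortcut along a chord may repeat a colour, and a chord between two different paths is not a shortcut at all. Our main result shows that chords can nevertheless be controlled completely, with no more edges than are known to be enough for one rainbow cycle. A subdivision is \emph{proper} if every edge is replaced by a path of length at least two.

\begin{theorem}\label{thm:main}
For every integer $t\ge 2$ there is a constant $C$ with the following property. Every properly edge-coloured graph with $n\ge 3$ vertices and at least $Cn\log n\log\log n$ edges has a rainbow induced subgraph which is $K_t$, or $K_{t,t}$, or a proper subdivision of $K_t$ with at most $C\log n\log\log n$ edges.
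\end{theorem}

All three outcomes are needed, as complete graphs, complete bipartite graphs and graphs of large girth show. Applying the theorem with $t^2$ in place of $t$, we always obtain a subdivision of $K_t$ which is rainbow \emph{together with all of its chords}. So for fixed $t$, Theorem~\ref{thm:main} has a weaker hypothesis and a stronger conclusion than Theorem~\ref{thm:KW} and the theorem of~\cite{JMY}.

The uncoloured background is Mader's theorem~\cite{Mader} that large constant average degree forces a subdivision of $K_t$. K\"uhn and Osthus~\cite{KO} showed that the subdivision can be taken to be induced if the host graph has no $K_{s,s}$ subgraph, and the bounds in their theorem were greatly improved in~\cite{DGHMS,GH,BBCD,HMMS}. We deduce Theorem~\ref{thm:main} from a rainbow version of this result, in which the constant does not depend on $s$.

\begin{theorem}\label{thm:Kss}
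For every integer $t\ge 2$ there is a constant $C$ such that the following holds for all $s\ge 2$ and $n\ge n_0(s,t)$. Every properly edge-coloured $K_{s,s}$-free graph with $n$ vertices and at least $Cn\log n\log\log n$ edges contains an induced rainbow proper subdivision of $K_t$ with at most $C\log n\log\log n$ edges.
\end{theorem}

The hypercube is $K_{3,3}$-free, so for $s,t\ge 3$ both theorems are optimal up to the factor $\log\log n$. We have not been able to remove this factor. Doing so would also settle the rainbow cycle problem.

\subsection*{An overview of the proof}
A standard way to find an induced subdivision, going back to~\cite{KO}, is to build an auxiliary graph whose edges represent short paths of the host graph, so that all its subdivisions correspond to induced ones. In our setting this reduction may lose only a constant factor in the degree, and it must keep the colours evenly spread at each vertex. To achieve this we allow the auxiliary graph, which we call a \emph{skeleton}, to have vertex weights and a sparse family of forbidden pairs of adjacent edges (Definition~\ref{def:skeleton}). As in~\cite{GH,BBCD,HMMS}, very unbalanced graphs are treated separately. They give weighted skeletons, while graphs of moderate maximum degree give skeletons with forbidden pairs.

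To find a rainbow subdivision in a skeleton, we pass to an expander and study what can be reached by rainbow paths within a random set of colours. This strategy comes from~\cite{ABSZZ}, and we follow Lin~\cite{Lin} in analysing it by the Margulis--Russo formula. There are three additions (Lemma~\ref{lem:reach}). We sample vertices as well as colours, which makes the paths disjoint. We start from the heaviest vertices, so that no single vertex can dominate the exploration. Finally, we count the edges by which a path may legally continue, instead of the vertices it reaches, which deals with the forbidden pairs.

\subsection*{Notation and Standard Tools}
Logarithms are natural. For a multigraph $H$ and $U\subseteq V(H)$, we write $e(U)$ for the number of edges inside $U$ and $\partial_H(U)$ for the number with exactly one end in $U$. Given vertex weights $\mu$, let $\mu(U)=\sum_{u\in U}\mu(u)$. A graph is \emph{$a$-degenerate} if all its subgraphs have minimum degree at most $a$. Such a graph has chromatic number at most $a+1$ and an orientation with out-degrees at most $a$. We use the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}, which says that a $K_{s,s}$-free graph on $m$ vertices has $O_s(m^{2-1/s})$ edges. Throughout,
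\[
k=100,\qquad \alpha=10^{-7},\qquad \beta=\alpha/5 .
\]
We write $A+z=A\cup\{z\}$ and $A-z=A\setminus\{z\}$. A \emph{$q$-random} subset of a finite set $Z$ contains each element independently with probability $q$. The first lemma below is the chain rule applied to a multilinear polynomial.

\begin{lemma}[Margulis--Russo formula]\label{lem:russo}
If $A$ is a $q$-random subset of $Z$ and $\phi\colon 2^Z\to\mathbb R$, then
$\frac{d}{dq}\E\,\phi(A)=\sum_{z\in Z}\E[\phi(A+z)-\phi(A-z)]$.
\end{lemma}

\begin{lemma}\label{lem:cheb}
Let $X_1,\dots,X_m\subseteq Z$ be non-empty sets of size at most $r$, with no element in more than $\eta m$ of them. With probability at least $1-4r\eta q^{-2r}$, a $q$-random subset of $Z$ contains at least $q^rm/2$ of these sets.
\end{lemma}

\begin{proof}
The number of sets contained has mean at least $q^rm$ and variance at most $r\eta m^2$. Apply Chebyshev's inequality.
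\end{proof}

\section{Expanders}\label{sec:exp}

In this section $t\ge2$ is fixed, $C_0=C_0(t)$ is a large constant chosen in the proof of Lemma~\ref{lem:reach}, and $n$ is sufficiently large in terms of $t$ and $C_0$. Put
\[
d=C_0\log n\log\log n,\qquad K=\frac{\alpha d}{8\log n},\qquad p=\frac{1}{3\binom t2}.
\]
Implicit constants may depend on $t$, but not on $C_0$.

\begin{definition}\label{def:network}
A \emph{network} is a non-empty loopless multigraph $H$ together with the following data: vertex weights $\mu(u)\ge 1$ of total at most $n^2$; a non-empty list $L(e)$ of at most $k$ colours for each edge $e$; and a family of \emph{forbidden pairs}, each consisting of two distinct edges with a common end. We require the following.
\begin{itemize}
\item[(N1)] Every vertex $u$ has degree at most $d\mu(u)$. At most $\mu(u)$ edges at $u$ lead to any given vertex, and at most $2\mu(u)$ edges at $u$ have any given colour in their list.
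\item[(N2)] Every edge is in at most $d^{3/4}$ forbidden pairs. If there is any forbidden pair, then all weights equal $1$.
\end{itemize}
A subgraph of $H$ is \emph{admissible} if it contains no forbidden pair and the lists of its edges are pairwise disjoint.
\end{definition}

\begin{definition}
A network $H$ is an \emph{expander} if every vertex $u$ has degree at least $\alpha d\mu(u)/4$, and every non-empty $U\subseteq V(H)$ satisfies
\[
\partial_H(U)\ge K\mu(U)\log\frac{\mu(V(H))}{\mu(U)} .
\]
\end{definition}

The next lemma is a weighted form of the extremal choice used in~\cite{Wang,ABSZZ,Lin}.

\begin{lemma}\label{lem:expander}
Every network $H$ with $e(H)\ge \alpha d\mu(V(H))/2$ has an induced subgraph which is an expander.
\end{lemma}

\begin{proof}
Choose a non-empty $W\subseteq V(H)$ maximising $e(W)/\mu(W)-K\log\mu(W)$, and let $a=e(W)/\mu(W)$. Comparing with $V(H)$ and using $1\le \mu(W)\le\mu(V(H))\le n^2$, we get $a\ge \alpha d/4$. By maximality, every non-empty $U\subseteq W$ satisfies
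\[
e(U)\le a\mu(U)-K\mu(U)\log\frac{\mu(W)}{\mu(U)}.
\]
In particular $e(W\setminus U)\le a\mu(W\setminus U)$, so at least $a\mu(U)$ edges of $H[W]$ meet $U$. Taking $|U|=1$ gives the degree condition, and subtracting the bound on $e(U)$ gives the expansion condition.
\end{proof}

A \emph{trimming} of an expander $H$ is a subgraph $H'$ obtained by deleting at most $t^2$ vertices, and all edges whose lists meet some fixed set of at most $kt^2$ colours. By (N1), each remaining vertex $u$ loses $O(\mu(u))$ edges. Hence, writing $V=V(H')$, for all $u\in V$ and all non-empty $U\subseteq V$ we have
\begin{equation}\label{eq:trim}
\deg_{H'}(u)\ge \beta d\mu(u)+d^{3/4},\qquad
\partial_{H'}(U)\ge K\mu(U)\log\frac{\mu(V)}{\mu(U)}-O(\mu(U)).
\end{equation}
A \emph{start} for $H'$ is a pair $(y,S)$, where $y$ is a deleted vertex with $\mu(y)\ge\mu(v)$ for all $v\in V$, and $S$ is a set of at least $\beta d\mu(y)$ edges of $H$ from $y$ to $V$.

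Let $Z$ be the disjoint union of $V$ and the set of colours. For an edge $f=uv$ of $H'$, put $Z_f=L(f)\cup\{u,v\}$. Given a start $(y,S)$ and a set $A\subseteq Z$, an \emph{$A$-path} is an admissible path which leaves $y$ by an edge of $S$, then stays in $H'$, and has all its colours and all its internal vertices in $A$. Its last vertex need not be in $A$. Let $U(A)\subseteq V$ be the set of last vertices of $A$-paths.

A \emph{port} is a pair $(u,f)$, where $f$ is an edge of $H'$ and $u$ is an end of $f$. The port is \emph{open} for $A$ if some $A$-path ends at $u$ with an edge that does not form a forbidden pair with $f$. Otherwise it is \emph{closed}. The following is the main lemma of this section.

\begin{lemma}\label{lem:reach}
Let $H'$ be a trimming of an expander and let $(y,S)$ be a start for $H'$. If $A$ is a $p$-random subset of $Z$, then the expected number of ports closed for $A$ is $o(e(H'))$ as $n\to\infty$.
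\end{lemma}

\begin{proof}
Let $h_A(u)$ be the number of ports at $u$ that are open for $A$. This is increasing in $A$, and it is zero unless $u\in U(A)$. If $u\in U(A)$, then at most $d^{3/4}$ ports at $u$ are closed, so
\begin{equation}\label{eq:h}
\beta d\mu(u)\le h_A(u)\le d\mu(u).
\end{equation}
We will use the following extension property for an edge $f=uv$ of $H'$.
\begin{itemize}
\item[$(*)$] If $(u,f)$ is open for $A\setminus Z_f$, then $v\in U(A\cup Z_f)$, and every port $(v,g)$ such that $\{f,g\}$ is not forbidden is open for $A\cup Z_f$.
\end{itemize}
Indeed, the path witnessing that $(u,f)$ is open avoids $v$ and the colours of $f$, so we may append $f$ to it.

Define
\[
N(A)=d^2\mu(y)+\sum_{u\in V}h_A(u),\qquad N^*=d^2\mu(y)+2e(H').
\]
Then $N^*-N(A)$ is the number of closed ports, and $1\le N^*/N(A)\le n^3$. For the rest of the proof, $A$ is a $q$-random subset of $Z$ with $p/2\le q\le p$. Put $F(q)=\E\log(N^*/N(A))$ and $I=-F'(q)$. By Lemma~\ref{lem:russo},
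\[
I=\sum_{z\in Z}\E\log\frac{N(A+z)}{N(A-z)}.
\]
For a random variable $X=X(A)$ we write $\langle X\rangle=\E[X/N(A)]$. For an edge $f=uv$ of $H'$, let
\[
\delta_f(A)=\sum_{w\in\{u,v\}}\frac{h_{A\cup Z_f}(w)-h_{A\setminus Z_f}(w)}{\mu(w)}\le 2d,
\]
and let $\Sigma(A)$ be the sum of $\delta_f(A)$ over the edges $f$ of $H'$ that meet $U(A)$.

\begin{claim}\label{cl:swing}
$\langle\Sigma\rangle=O(I)$.
\end{claim}

\begin{proof}
Let $r=k+2$, so that $|Z_f|\le r$. For $z\in Z$ and $B\subseteq Z-z$, call $(B,z)$ a \emph{jump} if $N(B+z)\ge 2^{1/r}N(B)$. For $f=uv$, set
\[
\psi_f(B,z)=\frac{2}{N(B+z)}\sum_{w\in\{u,v\}}\frac{h_{B+z}(w)-h_B(w)}{\mu(w)}
+\frac{4d}{N(B)}\one\bigl[(B,z)\text{ is a jump and $f$ meets }U(B)\bigr].
\]
Suppose that $f$ meets $U(A)$. Go from $A\setminus Z_f$ to $A$, and then on to $A\cup Z_f$, adding one element at a time. If no step after $A$ is a jump, then $N\le 2N(A)$ along the whole chain. In this case $\delta_f(A)/N(A)$ is at most the sum of $\psi_f(B,z)$ over the steps $(B,z)$, by telescoping. Otherwise, let $(B,z)$ be the first jump after $A$. Then $N(B)\le 2N(A)$ and $f$ meets $U(B)$, so $\delta_f(A)/N(A)\le 4d/N(B)\le\psi_f(B,z)$.

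In both cases, $\delta_f(A)/N(A)$ is at most the sum of $\psi_f(B,z)$ over all $z\in Z_f$ and all $B\not\ni z$ that agree with $A$ outside $Z_f$. Conditional on $A\setminus Z_f$, the set $A-z$ equals any such $B$ with probability at least $(p/2)^r$. Hence
\[
\langle\Sigma\rangle\le (2/p)^r\sum_{z\in Z}\E\sum_{f:\,z\in Z_f}\psi_f(A-z,z).
\]

Now fix $z$ and $B\not\ni z$. By (N1), each vertex $w\ne z$ is an end of at most $2\mu(w)$ edges $f$ with $z\in Z_f$. If $z$ is a vertex, then $h_{B+z}(z)=h_B(z)$, since a path ending at $z$ does not have $z$ as an internal vertex. So the first terms of $\psi_f(B,z)$, summed over the edges with $z\in Z_f$, contribute at most
\[
4\,\frac{N(B+z)-N(B)}{N(B+z)}\le 4\log\frac{N(B+z)}{N(B)}.
\]
Every vertex of $H'$ has degree at most $d\mu(y)$. So the number of edges $f$ that meet $U(B)$ and have $z\in Z_f$ is at most $2\mu(U(B))+d\mu(y)$, which is $O(N(B)/d)$ by~\eqref{eq:h}. The second terms therefore contribute $O(1)$ if $(B,z)$ is a jump, and nothing otherwise. This is again $O(\log(N(B+z)/N(B)))$, and the claim follows.
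\end{proof}

Let $b(A)=\partial_{H'}(U(A))$.

\begin{claim}\label{cl:boundary}
$d\langle b\rangle=O(I)$.
\end{claim}

\begin{proof}
Let $m(A)$ be the number of closed ports at vertices of $U(A)$. Call a port $(u,f)$ \emph{awkward} if $u\in U(A\setminus Z_f)$ but the port is closed for $A\setminus Z_f$, and let $m'(A)$ be the number of awkward ports. Whether $(u,f)$ is awkward depends only on $A\setminus Z_f$. Moreover $N(A)\ge N(A\setminus Z_f)$, and $A\cap Z_f=\emptyset$ with probability at least $2^{-r}$. Summing over ports gives
\begin{equation}\label{eq:awk}
\langle m'\rangle\le 2^r\langle m\rangle .
\end{equation}

Let $f=uv$ be an edge with $u\in U(A)$ and $v\notin U(A)$, and suppose that $(u,f)$ is not awkward. Then either $u\notin U(A\setminus Z_f)$, or $v\in U(A\cup Z_f)$ by $(*)$. In both cases $\delta_f(A)\ge\beta d$ by~\eqref{eq:h}. Hence
\begin{equation}\label{eq:b}
\beta d\,b\le \Sigma+\beta d\,m'.
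\end{equation}

Next let $f=uv$ be any edge with $v\in U(A)$. Let $c(v,f)\le d^{3/4}$ be the number of ports $(v,g)$ which are closed for $A$ and for which $\{f,g\}$ is not forbidden. Suppose that $u\in U(A)$ and that $(u,f)$ is not awkward. If $u\notin U(A\setminus Z_f)$, then $\delta_f(A)\ge\beta d\ge c(v,f)$. Otherwise $(*)$ shows that all the ports counted by $c(v,f)$ are open for $A\cup Z_f$, so $\delta_f(A)\ge c(v,f)/\mu(v)$. Thus in every case
\[
\frac{c(v,f)}{\mu(v)}\le \delta_f(A)+d^{3/4}\bigl(\one[u\notin U(A)]+\one[(u,f)\text{ is awkward}]\bigr).
\]
Sum this over all ports $(v,f)$ with $v\in U(A)$. By~\eqref{eq:trim}, each closed port at $v$ is counted in $c(v,f)$ for at least $\beta d\mu(v)$ edges $f$. Therefore
\begin{equation}\label{eq:m}
\beta d\,m\le 2\Sigma+d^{3/4}(b+m').
\end{equation}
Since $d$ is large, \eqref{eq:awk} and~\eqref{eq:m} give $d\langle m\rangle=O(\langle\Sigma\rangle+d^{3/4}\langle b\rangle)$. Substituting this and~\eqref{eq:awk} into~\eqref{eq:b}, we get $d\langle b\rangle=O(\langle\Sigma\rangle)$. Now apply Claim~\ref{cl:swing}.
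\end{proof}

It remains to bound $\langle b\rangle$ from below. Each colour is in at most $2\mu(y)=O(|S|/d)$ lists of edges of $S$. So by Lemma~\ref{lem:cheb}, with probability $1-O(1/d)$ at least $q^k|S|/2$ edges of $S$ have their lists inside $A$. Call this event $\mathcal G$. At most $\mu(v)$ edges of $S$ end at a vertex $v$, so on $\mathcal G$ we have $\mu(U(A))=\Omega(d\mu(y))$. By~\eqref{eq:h}, this gives $N(A)=\Theta(d\mu(U(A)))$.

Assume that $\mathcal G$ holds and put $\lambda=\mu(V)/\mu(U(A))$. There are at most $(d(\lambda-1)+d^{3/4})\mu(U(A))$ closed ports, so by~\eqref{eq:h} and Bernoulli's inequality,
\[
\log\frac{N^*}{N(A)}\le\log\Bigl(1+\frac{\lambda-1}{\beta}+\frac{d^{-1/4}}{\beta}\Bigr)\le\frac{\log\lambda+d^{-1/4}}{\beta}.
\]
Since $Kd^{-1/4}=o(1)$, this and~\eqref{eq:trim} give
\[
\frac{d\,b(A)}{N(A)}\ge \Omega(K)\log\frac{N^*}{N(A)}-O(1)\qquad\text{on }\mathcal G.
\]
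The complement of $\mathcal G$ contributes $O((\log n)/d)=O(1/K)$ to $F(q)$. Taking expectations and using Claim~\ref{cl:boundary}, we obtain constants $c_1,c_2>0$, depending only on $t$, such that
\[
-F'(q)\ge c_1KF(q)-c_2\qquad\text{for all } p/2\le q\le p.
\]
As $F(p/2)\le 3\log n$, it follows that
\begin{equation}\label{eq:final}
F(p)\le 3\log n\cdot e^{-c_1Kp/2}+\frac{c_2}{c_1K}.
\end{equation}
Choose $C_0$ so that $c_1Kp/2\ge 2\log\log n$. Then $F(p)=o(1)$.

The number of closed ports is $N^*-N(A)\le N^*\log(N^*/N(A))$, so its expectation at $q=p$ is $o(N^*)$. Finally, $2e(H')\ge\beta d\mu(V)\ge\beta d|S|\ge\beta^2d^2\mu(y)$, so $N^*=O(e(H'))$.
\end{proof}

\begin{corollary}\label{cor:network}
Every network $H$ with $e(H)\ge\alpha d\mu(V(H))/2$ contains an admissible subdivision of $K_t$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:expander} we may assume that $H$ is an expander. Then every vertex has at least $\alpha d/4$ distinct neighbours. We first choose branch vertices $x_1,\dots,x_t$, a trimming $H'$, and a start $(y_{ij},S_{ij})$ for every ordered pair $i\ne j$.

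If there are no forbidden pairs, let $x_1,\dots,x_t$ be $t$ vertices of largest weight, and delete them to obtain $H'$. Put $y_{ij}=x_i$, and let $S_{ij}$ consist of all edges from $x_i$ to $V(H')$.

Otherwise all weights equal $1$. Greedily choose $t$ vertex-disjoint stars whose union is admissible, where the $i$th star has centre $x_i$ and leaves $y_{ij}$ for $j\neq i$. This is possible because at each step only $O(d^{3/4})$ edges at the centre are excluded. Obtain $H'$ by deleting the vertices of the stars and all edges that share a colour with them. Let $S_{ij}$ consist of the edges from $y_{ij}$ to $V(H')$ which share no colour with the stars and do not form a forbidden pair with $x_iy_{ij}$.

In both cases $(y_{ij},S_{ij})$ is a start. Assign each element of $Z$ independently and uniformly to one of $3\binom t2$ classes, named $A_{ij}$ for $i\ne j$ and $M_{ij}$ for $i<j$. Each class is a $p$-random set. By Lemma~\ref{lem:reach} and Markov's inequality, with probability $1-o(1)$ fewer than $p^{k+2}e(H')/4$ ports are closed for $A_{ij}$ with respect to $(y_{ij},S_{ij})$. By (N1), each element of $Z$ lies in at most $\mu(V(H'))=O(e(H')/d)$ of the sets $Z_f$. So by Lemma~\ref{lem:cheb}, with probability $1-o(1)$ at least $p^{k+2}e(H')/2$ edges $f$ satisfy $Z_f\subseteq M_{ij}$. Fix an outcome in which all these events hold.

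For each $i<j$ there is then an edge $f=uv$ with $Z_f\subseteq M_{ij}$ such that $(u,f)$ is open for $A_{ij}$ and $(v,f)$ is open for $A_{ji}$. Joining the two witnessing paths by $f$ gives an admissible path from $y_{ij}$ to $y_{ji}$ whose colours and internal vertices lie in $A_{ij}\cup M_{ij}\cup A_{ji}$. These sets are disjoint for different pairs $i<j$. The paths, together with the stars in the second case, therefore form an admissible subdivision of $K_t$.
\end{proof}

\section{Skeletons}\label{sec:skel}

\begin{definition}\label{def:skeleton}
Let $G$ be a properly edge-coloured graph and let $d\ge1$. A \emph{$d$-skeleton} of $G$ is a non-empty loopless multigraph $H$ with $V(H)\subseteq V(G)$, equipped with vertex weights $\mu(u)\ge1$ and a family of forbidden pairs satisfying (N2). In addition, each edge $e$ is assigned a rainbow path $P_e$ in $G$ which joins the ends of $e$ and has length between $2$ and $k$. We require the following.
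\begin{itemize}
\item[(S1)] If $T$ is a simple subgraph of $H$ with no isolated vertex and no forbidden pair, then $\bigcup_{e\in E(T)}P_e$ is a subdivision of $T$ and is an induced subgraph of $G$.
\item[(S2)] $e(H)\ge\alpha d\mu(V(H))$ and $\mu(V(H))\le |V(G)|^2$.
\item[(S3)] Every vertex $u$ has degree at most $d\mu(u)$. At most $\mu(u)$ edges at $u$ lead to any given vertex, and at most $\mu(u)$ edges at $u$ have any given colour on their path.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:skeleton}
Let $t$, $n$ and $d=C_0\log n\log\log n$ be as in Section~\ref{sec:exp}. If a properly edge-coloured graph on at most $n$ vertices has a $d$-skeleton, then it contains an induced rainbow proper subdivision of $K_t$ with at most $5k^3d$ edges.
\end{lemma}

\begin{proof}
Map the colours independently and uniformly to a set of $m=\lceil 4k^2d\rceil$ new colours, and let $L(e)$ be the image of the set of colours on $P_e$. Consider an edge $e$ of the skeleton, an end $u$ of $e$ and a colour $c$ on $P_e$. The expected number of edges at $u$ whose path has a colour $c'\ne c$ with the same image as $c$ is at most $kd\mu(u)/m\le\mu(u)/(4k)$. Delete $e$ if this number exceeds $\mu(u)$ for one of the at most $2k$ choices of $(u,c)$. By Markov's inequality, in some outcome at least half of the edges survive.

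The surviving edges form a network, which by Corollary~\ref{cor:network} contains an admissible subdivision $T$ of $K_t$. Since the lists of its edges are disjoint, $T$ has at most $m$ edges and $\bigcup_{e\in E(T)}P_e$ is rainbow. The lemma follows from (S1).
\end{proof}

We now construct skeletons in two situations. The first construction uses the following estimates on random walks.

\begin{lemma}\label{lem:walk}
Let $G$ be a properly edge-coloured graph of minimum degree at least $D$ in which every ball of radius $2k$ induces a $\sqrt D$-degenerate graph. Let $v_0v_1v_2\dots$ be the simple random walk started at any vertex $v_0$. Then
\begin{itemize}
\item[(i)] $v_0\dots v_{2k}$ is a rainbow induced path with probability $1-O(D^{-1/2})$;
\item[(ii)] $\Prob(v_k=v)\le(2D^{-1/4})^k\deg(v)$ for every vertex $v$.
\end{itemize}
\end{lemma}

\begin{proof}
Orient the graph induced by the ball of radius $2k$ around $v_0$ with out-degrees at most $\sqrt D$.

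(i) Each step reaches a given vertex, or uses a given colour, with probability at most $1/D$. By the Markov property it is therefore enough to show that $\Prob(v_j\in N(v_0))=O(D^{-1/2})$ for $2\le j\le 2k$. With probability $1-O(D^{-1/2})$, each edge $v_iv_{i+1}$ with $1\le i<j$ is oriented from $v_{i+1}$ to $v_i$. Counting backwards from $v_j$, at most $\deg(v_0)D^{(j-1)/2}$ walks have this property and end in $N(v_0)$. Each has probability at most $D^{-(j-1)}/\deg(v_0)$, so together they have probability at most $D^{-1/2}$.

(ii) Let $Q$ be the symmetric matrix indexed by the ball, with entry $(\deg(x)\deg(y))^{-1/2}$ when $xy$ is an edge and $0$ otherwise. Degrees are taken in $G$. For every real vector $f$,
\[
|f^{\mathsf T}Qf|\le\sum_{x\to y}\Bigl(D^{1/4}\frac{f_x^2}{\deg(x)}+D^{-1/4}\frac{f_y^2}{\deg(y)}\Bigr)\le 2D^{-1/4}\|f\|^2 .
\]
Thus $\|Q\|\le 2D^{-1/4}$. For $v$ in the ball, $\Prob(v_k=v)=\sqrt{\deg(v)/\deg(v_0)}\,(Q^k)_{v_0v}$, which gives the bound.
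\end{proof}

\begin{lemma}\label{lem:bounded}
Let $d$ be sufficiently large and let $D\ge d$. If $G$ is as in Lemma~\ref{lem:walk} and has maximum degree at most $D^{10}$, then $G$ has a $d$-skeleton.
\end{lemma}

\begin{proof}
Here $o(1)$ refers to $d\to\infty$. Put $\theta=1/(100k^2)$ and $\rho=D^{-22}$. For a walk $\gamma=v_0\dots v_k$, let $\pi(\gamma)=\prod_{i<k}1/\deg(v_i)$ be the probability that the random walk from $v_0$ follows $\gamma$.

Make each vertex $v$ a \emph{junction} with probability $\rho\deg(v)$. \emph{Mark} each rainbow induced path $\gamma=v_0\dots v_k$ with probability
\[
\frac{\theta d\,\pi(\gamma)}{\rho\deg(v_k)},
\]
which does not depend on the direction of $\gamma$. All these choices are independent. By Lemma~\ref{lem:walk}(ii), the marking probabilities of all the paths with two given ends sum to $O(dD^{22-25})=o(1)$. In particular, they are at most $1$.

Call a path \emph{selected} if it is marked and both its ends are junctions. Given that $v_0$ is a junction, $\gamma$ is selected with probability $\theta d\,\pi(\gamma)$. The expected number of junctions is $2\rho\, e(G)$. By Lemma~\ref{lem:walk}(i), the expected number of selected paths is $(1-o(1))\theta d\rho\, e(G)$.

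Two selected paths with exactly one common end form a forbidden pair unless their concatenation is an induced path. By reversibility of the random walk and Lemma~\ref{lem:walk}(i), the expected number of forbidden pairs is $O(\rho d^2e(G)D^{-1/2})$. So the expected number of selected paths in more than $d^{3/4}$ forbidden pairs is $o(d\rho\,e(G))$. Discard these paths. Also discard a selected path $\gamma$, with ends $u$ and $v$, if one of the following occurs. The probabilities stated are conditional on $\gamma$ being selected.
\begin{itemize}
\item[(a)] Another selected path has ends $u$ and $v$. As noted above, this has probability $o(1)$.
\item[(b)] A selected path with no end in $\{u,v\}$ contains a vertex of $\gamma$ or a neighbour of such a vertex. For each vertex $x$ and index $i$, the sum of $\deg(v_0)\pi(v_0\dots v_k)$ over the walks with $v_i=x$ equals $\deg(x)$. There are $O(D^{10})$ relevant vertices $x$, so this event has probability $O(d\rho D^{20})=o(1)$.
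\item[(c)] A selected path with exactly one end in $\{u,v\}$ shares a colour with $\gamma$. A random walk of length $k$ uses a colour of $\gamma$ with probability at most $k^2/D$, so this event has probability at most $2\theta dk^2/D\le 1/50$.
\item[(d)] More than $d-1$ selected paths have exactly one end in $\{u,v\}$. The expected number of such paths is at most $2\theta d$, so this has probability at most $3\theta$.
\end{itemize}
The expected number of surviving paths is thus more than $\theta d\rho\,e(G)/2$.

Let $H$ have the junctions as vertices, all of weight $1$, and an edge for each surviving path. In some outcome $e(H)>\theta d|V(H)|/4$, which gives (S2) because $\theta/4\geq\alpha$. Condition (N2) holds by construction, and (S3) follows from (a), (c) and (d). Finally, consider two edges of $H$ that do not form a forbidden pair. Either their paths are disjoint with no edge between them, by (b), or the paths share one end and together form an induced path. This gives (S1).
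\end{proof}

The second construction uses the sampling idea of K\"uhn and Osthus~\cite{KO}; see also~\cite{HMMS}. The weights allow us to keep vertices of very different degrees at the same time.

\begin{lemma}\label{lem:hubs}
Let $D$ be sufficiently large and let $1\le d\le D$. Let $G$ be a properly edge-coloured graph on $n$ vertices in which every subgraph has average degree at most $D$, and every subgraph on at most $D^3$ vertices has average degree at most $D^{1/3}$. If some set $B$ of at most $n/D^8$ vertices satisfies $\partial_G(B)\ge nD/5$, then $G$ has a $d$-skeleton.
\end{lemma}

\begin{proof}
Let $A^+$ be the set of vertices outside $B$ with more than $D$ neighbours in $B$. The number of edges between $A^+$ and $B$ is at least $D|A^+|$ and at most $D(|A^+|+|B|)/2$. Hence $|A^+|\le|B|$, and there are at most $D|B|$ such edges. It follows that at least $n/11$ vertices outside $B$ have between $D/10$ and $D$ neighbours in $B$. As $G$ is $D$-degenerate, these vertices include an independent set $A$ with $|A|\ge n/(12D)\ge D^6|B|$. For $b\in B$ put $D_b=|N(b)\cap A|$.

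A \emph{cherry} is a path $bab'$ with $a\in A$ and $b,b'\in B$. There are at least $|A|D^2/201$ cherries. Call a cherry \emph{good} if $b$ and $b'$ are not adjacent, $\min(D_b,D_{b'})\ge D^2$, and $b,b'$ have at most $\min(D_b,D_{b'})/D$ common neighbours in $A$.

We check that almost all cherries are good. Each set $N(a)\cap B$ spans at most $D^{4/3}$ edges, so at most $|A|D^{4/3}$ cherries violate the first condition. At most $|B|D^3$ violate the second. For the third, let $X_b$ be the set of vertices in $B\setminus\{b\}$ having more than $D_b/D$ common neighbours with $b$ in $A$. At most $D_bD$ cherries start at $b$, so $|X_b|\le D^2$. Fewer than $D^2$ vertices of $A$ have more than $2D^{1/3}$ neighbours in $X_b$, since otherwise $\lceil D^2\rceil$ of them, together with $X_b$, would induce a small subgraph of average degree more than $D^{1/3}$. So the number of cherries violating the third condition is at most
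\[
\sum_{b\in B}\bigl(2D^{1/3}D_b+D^3\bigr)\le 2|A|D^{4/3}+|B|D^3 .
\]
Altogether, at least $|A|D^2/250$ cherries are good.

Orient $G[B]$ with out-degrees at most $D$. Put $\theta=1/25$ and let $R$ be a $(\theta/D)$-random subset of $B$. The vertices of $H$ are the vertices $b\in R$ that have $D_b\ge D^2$ and no out-neighbour in $R$. They form an independent set in $G$. Give $b$ the weight $\mu(b)=D_b/d\ge D$. A good cherry $bab'$ gives an edge $e=bb'$ of $H$, with $P_e=bab'$, if
\begin{itemize}
\item[(a)] $b,b'\in V(H)$ and $N(a)\cap R=\{b,b'\}$; and
\item[(b)] for each $x\in\{b,b'\}$ and each colour $c$ on the cherry, at most $\mu(x)$ vertices of $N(x)\cap A$ are joined to $R$ by an edge of colour $c$.
\end{itemize}
There are no forbidden pairs. Condition (S1) holds by (a), since $A$ and $V(H)$ are independent sets. Condition (S3) follows from the choice of $\mu$, the definition of a good cherry, and (b).

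Fix a good cherry and condition on $b,b'\in R$. Then (a) fails with probability at most $3\theta$. In (b), at most two of the vertices counted are joined to $b$ or $b'$ in colour $c$, and the expected number of others is at most $\theta D_x/D\le\theta\mu(x)$. So each of the four conditions in (b) fails with probability at most $2\theta$. Since $11\theta<1/2$, we obtain
\[
\E\,e(H)\ge\frac{\theta^2|A|}{500},\qquad \E\,\mu(V(H))\le\frac{\theta}{D}\sum_{b\in B}\frac{D_b}{d}\le\frac{\theta|A|}{d}.
\]
In some outcome, therefore, $e(H)>\alpha d\mu(V(H))$. Also $\mu(V(H))\le\sum_bD_b\le n^2$, so (S2) holds.
\end{proof}

Both constructions require small subgraphs to be sparse. If this fails, we can afford to lose a power of the degree. The next lemma combines the regularisation argument of Erd\H{o}s and Simonovits~\cite{ES} with standard random sampling. It is the only place where $K_{s,s}$-freeness is used.

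\begin{lemma}\label{lem:dense}
For every $s\ge2$ there is $c>0$ such that the following holds for all sufficiently large $D$. Suppose that a $K_{s,s}$-free graph $G$ has a subgraph on at most $D^{2000}$ vertices with average degree at least $D^{1/3}$. Then $G$ has an induced subgraph on at most $D^{2000}$ vertices with girth greater than $4k+1$, minimum degree $\delta\ge D^c$, and maximum degree at most $\delta^3$.
\end{lemma}

\begin{proof}
Implicit constants here may depend on $s$. Let $\xi=10^{-4}$. Among the induced subgraphs on at most $D^{2000}$ vertices, choose $J$ maximising $e(J)/|V(J)|^{1+\xi}$, and let $m=|V(J)|$. The maximum is at least $\frac12D^{1/3-1/5}$, so $e(J)/m\ge D^{1/10}$.

Fix an integer $\ell$ with $\ell^\xi\ge16$. Split $V(J)$ as evenly as possible into parts $X_1,\dots,X_\ell$, where $X_1$ consists of the vertices of largest degree. By maximality, the number of edges meeting $X_1$ is at most
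\[
\sum_{i\ge2}e(X_1\cup X_i)\le \ell(4/\ell)^{1+\xi}e(J)\le e(J)/2 .
\]
Put $\Delta=2e(J)/|X_1|\ge D^{1/10}$. Then $J'=J-X_1$ has maximum degree at most $\Delta$ and has $\Omega(m\Delta)$ edges.

For $3\le j\le 4k+1$, the graph $J'$ has $O(m\Delta^{j-1-1/s})$ cycles of length $j$. Indeed, there are at most $m\Delta^{j-3}$ choices for a path $v_1\dots v_{j-2}$. The remaining two vertices form an edge inside $N(v_1)\cup N(v_{j-2})$, and there are $O(\Delta^{2-1/s})$ such edges by the K\H{o}v\'ari--S\'os--Tur\'an theorem.

Let $\eta=1/(4s(4k+1))$, and keep each vertex of $J'$ independently with probability $q=\Delta^{\eta-1}$. The expected number of cycles of length at most $4k+1$ in the sample is $O(qm\Delta^{-3/(4s)})$. Delete all vertices with more than $\Delta^{2\eta}$ neighbours in the sample. By Markov's inequality, a sampled edge is lost in this step with probability $o(1)$. Then delete one vertex from each remaining cycle of length at most $4k+1$. This costs $O(qm\Delta^{2\eta-3/(4s)})=o(qm)$ edges in expectation.

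The resulting graph has $\Omega(qm\Delta^\eta)$ edges and at most $qm$ vertices in expectation. So in some outcome it has an induced subgraph of minimum degree $\Omega(\Delta^\eta)$. This subgraph has maximum degree at most $\Delta^{2\eta}$, and the lemma holds with $c=\eta/20$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:Kss}}

\begin{proof}[Proof of Theorem~\ref{thm:Kss}]
Let $C_0=C_0(t)$ be as in Section~\ref{sec:exp}, and put $C=5k^3C_0$ and $d=C_0\log n\log\log n$. Let $G_0$ be an induced subgraph of the given graph with the largest possible average degree $D$, and let $m=|V(G_0)|$. Then $D\ge4d$, and every subgraph of $G_0$ has average degree at most $D$.

Suppose first that $G_0$ has a subgraph on at most $D^{2000}$ vertices with average degree at least $D^{1/3}$. Let $G_1$ be the induced subgraph given by Lemma~\ref{lem:dense}, with $n_1$ vertices and minimum degree $\delta$. Put $d_1=C_0\log n_1\log\log n_1\le d$. Since $D^c\le\delta<n_1\le D^{2000}$ and $n\ge n_0(s,t)$, the number $n_1$ is large and $d_1\le\delta$. Balls of radius $2k$ in $G_1$ induce trees. So Lemma~\ref{lem:bounded}, with $\delta$ in place of $D$, gives a $d_1$-skeleton of $G_1$. Lemma~\ref{lem:skeleton}, with $n_1$ in place of $n$, then gives the required subdivision.

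We may now assume that every subgraph of $G_0$ on at most $D^{2000}$ vertices has average degree less than $D^{1/3}$. Let $B$ be the set of vertices of degree greater than $D^9$ in $G_0$, so that $|B|\le m/D^8$.

If $G_0-B$ has at least $mD/4$ edges, then it has an induced subgraph of minimum degree at least $D/4\ge d$ and maximum degree at most $D^9\le(D/4)^{10}$. Balls of radius $2k$ in this subgraph have at most $D^{2000}$ vertices, so they are $\sqrt{D/4}$-degenerate. Lemma~\ref{lem:bounded}, with $D/4$ in place of $D$, gives a $d$-skeleton. Otherwise
\[
\partial_{G_0}(B)\ge \frac{mD}{2}-\frac{mD}{4}-\frac{|B|D}{2}\ge\frac{mD}{5},
\]
and Lemma~\ref{lem:hubs} gives a $d$-skeleton. In both cases Lemma~\ref{lem:skeleton} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m$ be large in terms of $t$. In a properly edge-coloured $K_m$ or $K_{m,m}$, take a uniformly random copy of $K_t$ or $K_{t,t}$, respectively. Any two of its edges have the same colour with probability $O(1/m)$, so some such copy is rainbow.

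Let $s$ be the Ramsey number $R(m,m)$. If the given graph contains $K_{s,s}$, then either one side contains a $K_m$, or both sides contain independent sets of size $m$, which together induce a $K_{m,m}$. So we find a rainbow induced $K_t$ or $K_{t,t}$. Otherwise we apply Theorem~\ref{thm:Kss}. By increasing $C$, we make the statement vacuous for $3\le n<n_0(s,t)$.
\end{proof}

\section{Concluding remarks}

A proper subdivision of $K_t$ contains an induced subdivision of every graph on $t$ vertices. So Theorem~\ref{thm:Kss} holds with any fixed graph in place of $K_t$. The bound on the size of the subdivision is optimal up to a factor $O((\log\log n)^2)$, since there are graphs of the required density with girth $\Omega(\log n/\log\log n)$. We have not tried to optimise the dependence on $t$, whereas Theorem~\ref{thm:KW} allows $t$ to grow with $n$.

The main problem that we leave open is the following.

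\begin{question}
Does Theorem~\ref{thm:main} remain true when the graph has only $Cn\log n$ edges?
\end{question}

A positive answer would be best possible, and would settle both the rainbow cycle problem of~\cite{KMSV} and the question on rainbow clique subdivisions raised in~\cite{JMY,JLMY}. The constructions of Section~\ref{sec:skel} work equally well with $d=C_0\log n$, so it would be enough to prove Corollary~\ref{cor:network} for this value of $d$. In our argument the factor $\log\log n$ is needed to make the right-hand side of~\eqref{eq:final} small, as it is at the corresponding step of~\cite{ABSZZ,Lin}.

\end{document}
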